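# Riemann sums over Rauzy fractals: a short proof of the Baake–Grimm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Grimm proved that, for a primitive inflation of the line by a Pisot unit, an infinite matrix product converges to the Fourier transforms of the Rauzy windows, and that the control points are uniformly distributed in these windows. We obtain both results from one elementary inequality. When the product is multiplied out, its entries are sums over supertiles, and these same sums are Riemann sums over the windows. The proof uses only the Perron–Frobenius theorem and the Minkowski embedding.

## 1. Setting and statement

The setting is that of [BG]. Let $\varrho$ be a primitive substitution on $\{1,\dots,N\}$, and let $M_{ij}$ count the letters $i$ in $\varrho(j)$. Assume that the leading eigenvalue $\lambda$ of $M$ is a Pisot unit, of degree $d\ge2$. The characteristic polynomial of $M$ may be reducible. Write $e(x)=\exp(2\pi\mathrm{i}x)$. We use two textbook results.

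**Perron–Frobenius** [HJ, §8.5]. Put $A=M/\lambda$. There are strictly positive vectors $u,v$ with $u^TA=u^T$, $Av=v$ and $\sum_i v_i=u^Tv=1$. The powers $A^n$ converge exponentially fast to $P=vu^T$.

**Minkowski embedding** [N, §I.5]. Put $L=\mathbb Z[\lambda]$ and $H=\mathbb R^{d-1}$. For $x\in\mathbb Q(\lambda)$, let $x^\star\in H$ list the images of $x$ under the non-identity field embeddings, with one real and one imaginary part for each complex pair. The map $\star$ is additive and injective, and $\{(x,x^\star):x\in L\}$ is a lattice in $\mathbb R\times H$.

Define the linear map $Q$ by $(\lambda x)^\star=Qx^\star$. Since $\lambda$ is Pisot, $Q$ has Euclidean operator norm $\theta<1$. Since $\lambda$ is a unit, $|\det Q|=1/\lambda$ and $\lambda L=L$.

**Tiles.** A tile of type $j$ is an interval $[s,s+\ell_j)$ with *control point* $s$. Here $\ell_j=u_j/D$, and the scale $D>0$ is chosen so that all $\ell_j$ lie in $L$. Inflation multiplies a tile by $\lambda$ and subdivides it according to $\varrho$. A tile inflated $n$ times is an *$n$-supertile*.

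Let $T^n_{ij}\subset L$ be the set of control points of type $i$ in the $n$-supertile $\lambda^n[0,\ell_j)$ of type $j$, and put $T_{ij}=T^1_{ij}$. Then $\#T^n_{ij}=(M^n)_{ij}$. Cutting an $(n+m)$-supertile into $n$-supertiles gives
$$
T^{n+m}_{ij}=\bigsqcup_l\ \bigsqcup_{s\in T^m_{lj}}\bigl(T^n_{il}+\lambda^ns\bigr).\tag{1}
$$

Take a pair of adjacent tiles that occurs in some supertile, and place their common endpoint at $0$. The iterated inflations of this *seed* converge to a finite cycle of tilings of $\mathbb R$. Fix any member of the cycle, and let $\Lambda_i$ be its set of control points of type $i$.

**Windows.** The windows are the non-empty compact sets $W_i\subset H$ defined by the case $n=1$ of
$$
W_i=\bigcup_l\ \bigcup_{t\in T^n_{il}}\bigl(t^\star+Q^nW_l\bigr).\tag{2}
$$
By (1), this equation then holds for every $n$. Windows of different types may overlap.

**Cocycle.** For $y\in H$, and with $R=Q^T$, put
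$$
B(y)_{ij}=\sum_{t\in T_{ij}}e(\langle t^\star,y\rangle),\qquad B^{(n)}(y)=B(y)B(Ry)\cdots B(R^{n-1}y).
$$

**Theorem 1** (Baake–Grimm).

**(a)** *The matrices $\lambda^{-n}B^{(n)}(y)$ converge, uniformly and exponentially fast on compact sets. The limit $C(y)$ is continuous and equals $c(y)u^T$, where $c(y)=C(y)v$.*

**(b)** *There is an $\eta>0$ such that, for all $i$ and $y$,*
$$
\operatorname{vol}W_i=\eta v_i,\qquad\int_{W_i}e(\langle z,y\rangle)\,dz=\eta\,c_i(y).
$$

**(c)** *The set $\Lambda_i^\star$ lies in $W_i$ and is uniformly distributed there. More precisely, for every continuous $g\colon H\to\mathbb C$,*
$$
\frac1{|I|}\sum_{x\in\Lambda_i\cap I}g(x^\star)\ \longrightarrow\ \frac D\eta\int_{W_i}g
$$
*as the length of the interval $I$ tends to infinity, uniformly in its position.*

Taking $g=1$ gives $\operatorname{dens}\Lambda_i=Dv_i$. Thus $D$ is the total density, and $D/\eta=\operatorname{dens}\Lambda_i/\operatorname{vol}W_i$. Parts (a) and (b) contain Theorem 4.6 and Corollary 4.7 of [BG], and part (c) contains its Theorem 5.4. We do not need the assumption of [BG] that $L$ is minimal.

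## 2. Previous proofs and what is new

The simplest proof of Theorem 1 that I know in the literature is the original one. Later work [BS, BGMM], including the 2026 survey [BGKMM], refers to it. Products like those in (a) were studied earlier for matrix refinement equations [HC, CDP], but those results do not address the positivity of the window volumes or part (c). Gohlke, Mitchell, Rust and Samuel [GMRS, §5] construct limit distributions for random irreducible Pisot substitutions, using Fourier transforms, the Arzelà–Ascoli theorem and Lévy's continuity theorem.

In [BG], the product formula and uniform distribution have separate proofs. What is new here is a single argument for both, which removes the following machinery.

| Task | In [BG] | Here |
|---|---|---|
| Convergence of the product | Perturbation lemma, telescoping in a specially constructed norm, equicontinuity, Cauchy criterion | Inequality (3), Cauchy criterion |
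| Positive window volume | Density theorem for weak model sets | A direct packing bound |
| Existence of the limit distribution | Strict ergodicity, or an ergodic theorem for linearly repetitive sets | The limit already found for the product |
| Identification of that distribution | Fixed point equation for measures, Hutchinson metric, contraction principle | A Riemann sum |

The proof also gives an explicit error bound, (5) below.

Several ingredients are familiar. Splitting the product at an intermediate scale occurs in [BG]. Inequality (3) is the elementary fact behind Hutchinson's contraction argument [H]. The two volume arguments in Step 2 are standard for self-affine tiles; see [SW] and, for the second, [BG, Lemma 3.4]. All of these are proved below.

Section 3 is the entire proof of Theorem 1. Sections 4 and 5 are supplements. The first derives the Fourier–Bohr coefficients and corrects a vanishing statement in [BG]. The second removes the assumption that $\lambda$ is a unit.

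## 3. Proof of Theorem 1

Let $K\subset H$ be the closed ball of radius $r$ about $0$. Take $r$ so large that $K$ contains all $W_j$ and all $\ell_j^\star$, and that $|t^\star|\le(1-\theta)r$ for all $t\in\bigcup_{i,j}T_{ij}$. Each map $z\mapsto t^\star+Qz$ then sends $K$ into itself. By induction,
$$
t^\star+Q^nK\subset K\qquad(t\in T^n_{ij}).
$$
In particular, $K$ contains all the sets $(T^n_{ij})^\star$. It also contains the $\star$-images of the control points of the seed, hence those of its iterates, and hence those of every tiling in the cycle.

Fix a continuous $g\colon H\to\mathbb C$ and put $\gamma=\max_K|g|$. Let $\varepsilon_n$ be the maximum of $|g(z)-g(z')|$ over $z,z'\in K$ with $|z-z'|\le r\theta^n$. Then $\varepsilon_n\to0$ by uniform continuity, and
$$
\boxed{\ |g(t^\star+Q^nz)-g(t^\star)|\le\varepsilon_n\qquad(t\in T^n_{ij},\ z\in K).\ }\tag{3}
$$
Each of the three steps applies (3) once, to compare something with the matrix $S_n$ defined by
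$$
(S_n)_{ij}=\lambda^{-n}\sum_{t\in T^n_{ij}}g(t^\star).
$$
We use the maximum row sum norm and put $\kappa=\sup_n\|A^n\|<\infty$. Note that $\|S_n\|\le\kappa\gamma$.

### Step 1. The sums converge

By (1),
$$
(S_{n+m})_{ij}=\lambda^{-n-m}\sum_l\sum_{t\in T^n_{il}}\sum_{s\in T^m_{lj}}g(t^\star+Q^ns^\star).\tag{4}
$$
Deleting $Q^ns^\star$ turns the right side into $(S_nA^m)_{ij}$. By (3), the error is at most $\varepsilon_n(A^{n+m})_{ij}$. Therefore
$$
\|S_{n+m}-S_nP\|\le\kappa\varepsilon_n+\kappa\gamma\|A^m-P\|.
$$
Choosing first $n$ and then $m$ large puts a tail of the sequence in an arbitrarily small ball. So the sequence is Cauchy; call its limit $S$. Letting $m\to\infty$ gives $\|S-S_nP\|\le\kappa\varepsilon_n$. Hence
$$
S=SP=(Sv)u^T,\qquad\|S_{n+m}-S\|\le2\kappa\varepsilon_n+\kappa\gamma\|A^m-P\|.\tag{5}
$$

For $g(z)=e(\langle z,y\rangle)$, the matrix $S_0$ is the identity, and (4) with $m=1$ reads $S_{n+1}=\lambda^{-1}S_nB(R^ny)$. Thus $S_n=\lambda^{-n}B^{(n)}(y)$. In this case $\gamma=1$ and $\varepsilon_n\le2\pi r|y|\theta^n$. So (5), with $m\in\{n,n+1\}$, gives uniform exponential convergence on compact sets of $y$, and the limit is continuous. This proves (a).

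### Step 2. They are Riemann sums over the windows

Put $w_i=\operatorname{vol}W_i$. We first show that $w_i>0$.

The lattice has finitely many points in $[-\ell_1,\ell_1]\times K$, and $\star$ is injective. So there is a ball $U\subset K$ about $0$ for which the sets $x^\star+U$, with $x\in L\cap[0,\ell_1]$, are pairwise disjoint. Take $x=\lambda^{-n}t$ with $t\in T^n_{i1}$, and apply $Q^n$. The resulting sets $t^\star+Q^nU$ are disjoint and have total volume $(A^n)_{i1}\operatorname{vol}U$. By (2), they lie in the closed $2r\theta^n$-neighbourhood of $W_i$. These neighbourhoods decrease to the compact set $W_i$, so
$$
w_i\ge v_iu_1\operatorname{vol}U>0.
$$

The volumes of the pieces in (2) add up to $(A^nw)_i$, so $A^nw-w\ge0$ entrywise. But $u^T(A^nw-w)=0$ and $u$ is strictly positive, so $A^nw=w$. Hence the pieces in (2) overlap only in null sets, and $w=Pw=\eta v$ with $\eta=u^Tw>0$.

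We may therefore integrate piece by piece:
$$
\int_{W_i}g=\lambda^{-n}\sum_l\sum_{t\in T^n_{il}}\int_{W_l}g(t^\star+Q^nz)\,dz.
$$
Deleting $Q^nz$ turns the right side into $(S_nw)_i$. By (3), the error is at most $\varepsilon_nw_i$. Letting $n\to\infty$ gives
$$
\int_{W_i}g=\eta\,(Sv)_i.\tag{6}
$$
For $g(z)=e(\langle z,y\rangle)$, this proves (b).

### Step 3. They are averages over the tiling

For each $n$, our tiling is the $n$-fold inflation of a tiling in the cycle. So it is partitioned into $n$-supertiles $J=\lambda^n[s,s+\ell_j)$ with $s^\star\in K$, and
$$
\Lambda_i\cap J=T^n_{ij}+\lambda^ns.
$$
Every point of $\Lambda_i^\star$ thus has the form $t^\star+Q^ns^\star$ with $t\in T^n_{ij}$. By (2), it is within $2r\theta^n$ of $W_i$. As $n$ is arbitrary, $\Lambda_i^\star\subset W_i$.

The average over $J$ is
$$
\frac1{|J|}\sum_{x\in\Lambda_i\cap J}g(x^\star)=\frac{\lambda^{-n}}{\ell_j}\sum_{t\in T^n_{ij}}g(t^\star+Q^ns^\star).
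$$
Deleting $Q^ns^\star$ turns the right side into $(S_n)_{ij}/\ell_j$. By (3), the error is at most $\kappa\varepsilon_n/\ell_j$. By (5) and (6),
$$
\frac{(S_n)_{ij}}{\ell_j}\ \longrightarrow\ \frac{(Sv)_i\,u_j}{\ell_j}=\frac D\eta\int_{W_i}g=:E,
$$
which does not depend on $j$. So there are numbers $\delta_n\to0$ such that the average over every $n$-supertile of the partition is within $\delta_n$ of $E$.

An interval $I$ consists of whole $n$-supertiles and at most two partial ones. Its average is therefore within $\delta_n+b_n/|I|$ of $E$, where $b_n$ does not depend on $I$. Letting $|I|\to\infty$ and then $n\to\infty$ proves (c). ∎

## 4. Fourier–Bohr coefficients

The Fourier–Bohr coefficient of $\Lambda_i$ at $k\in\mathbb R$ is
$$
\mathrm{FB}_i(k)=\lim_{|I|\to\infty}\frac1{|I|}\sum_{x\in\Lambda_i\cap I}e(-kx).
$$
Let $\operatorname{tr}$ be the field trace. For a subgroup $G\subset L$, put
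$$
G^\circledast=\{k\in\mathbb Q(\lambda):\operatorname{tr}(kG)\subset\mathbb Z\}.
$$
For $k\in\mathbb Q(\lambda)$, define $k^\sharp\in H$ by
$$
kx+\langle x^\star,k^\sharp\rangle=\operatorname{tr}(kx)\qquad(x\in L).
$$
Its coordinates are $\sigma(k)$ at a real embedding $\sigma$, and $(2\operatorname{Re}\sigma(k),-2\operatorname{Im}\sigma(k))$ at a complex one. For $k\in L^\circledast$, the point $(k,k^\sharp)$ belongs to the dual lattice, and $k^\sharp$ plays the role of $k^\star$ in [BG].

If $k\in L^\circledast$, then $e(-kx)=e(\langle x^\star,k^\sharp\rangle)$ on $L$. Theorem 1 immediately gives
$$
\mathrm{FB}_i(k)=\frac{\operatorname{dens}\Lambda_i}{\operatorname{vol}W_i}\int_{W_i}e(\langle z,k^\sharp\rangle)\,dz=D\,c_i(k^\sharp).
$$
These are the formulas of Corollaries 5.5 and 5.7 of [BG]. The constant covering degree assumed in the latter is not needed.

Those corollaries also state that $\mathrm{FB}_i$ vanishes outside $L^\circledast$. Their hypothesis on $L$ is that no proper $\lambda$-invariant submodule contains all control points. This hypothesis is not sufficient.

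**Example.** Consider the primitive substitution
$$
a\mapsto a\bar ba,\qquad b\mapsto a,\qquad\bar a\mapsto\bar ab\bar a,\qquad\bar b\mapsto\bar a.
$$
Here $\lambda=1+\sqrt2$. The tiles $a,\bar a$ have length $\lambda$, and $b,\bar b$ have length $1$. Use the seed $\bar a|a$, which occurs in $\varrho^2(a)$. The control points include $\lambda$ and $\lambda+1$, so they generate $L$.

Barred and unbarred tiles alternate, and both tile lengths have trace $2$. Hence $\operatorname{tr}(x/4)\in\mathbb Z$ for $x\in\Lambda_a$, that is, $e(-x/4)=e(x^\star/4)$. The displacements $t=0,\lambda,\lambda+1$ satisfy $|t^\star|\le2-\sqrt2=1-\theta$. By (2), the largest modulus $\rho$ of a window point satisfies $\rho\le1-\theta+\theta\rho$, so $W_a\subset[-1,1]$. Theorem 1 now gives
$$
\operatorname{Re}\mathrm{FB}_a(1/4)=\frac D\eta\int_{W_a}\cos(\pi z/2)\,dz>0.
$$
But $1/4\notin L^\circledast$, since $\operatorname{tr}(1/4)=1/2$.

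The remedy is to use the return module, as later work such as [BGMM] does. A *return vector* is a difference of two distinct points of one set $T^n_{ij}$. Let $G\subset L$ be the group that the return vectors generate.

**Proposition 2.** *Fix any $x_i\in\Lambda_i$. Then*
$$
\mathrm{FB}_i(k)=\begin{cases}D\,e(-\operatorname{tr}(kx_i))\,c_i(k^\sharp),&k\in G^\circledast,\\[2pt]0,&k\in\mathbb R\setminus G^\circledast.\end{cases}
$$
*In particular, the vanishing statement of [BG] holds when $G=L$.*

The proof uses the known method of cancellation along return vectors (compare [So, BuS]) and a classical argument of Pisot.

*Proof.* The seed occurs in a supertile, so every finite patch of the tiling does too. Thus $\Lambda_i\subset x_i+G$. For $k\in G^\circledast$ and $x\in\Lambda_i$, we get
$$
e(-kx)=e(-\operatorname{tr}(kx_i))\,e(\langle x^\star,k^\sharp\rangle),
$$
and Theorem 1 gives the first case.

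For arbitrary real $k$, put
$$
F_n(j)=\sum_{t\in T^n_{ij}}e(-kt),\qquad\phi_n=\lambda^{-n}\sum_j|F_n(j)|\,v_j.
$$
By (1),
$$
F_{n+m}(j)=\sum_lF_n(l)\sum_{s\in T^m_{lj}}e(-k\lambda^ns).\tag{7}
$$
The inner sum has modulus at most $(M^m)_{lj}$, so $\phi_n$ is non-increasing. If $\phi_n\to0$, the averages of $e(-kx)$ over the type $i$ points of $n$-supertiles tend to $0$ uniformly. Then $\mathrm{FB}_i(k)=0$, as at the end of Step 3. It remains to show that $\lim\phi_n>0$ forces $k\in G^\circledast$.

Let $x$ be a return vector, arising from $T^p_{hj}$. Choose $q$ with $M^q$ strictly positive, and put $m=p+q$. By (1), for this $j$ and every $l$, the set $T^m_{lj}$ contains two points that differ by $\lambda^qx$. The bound on the corresponding inner sums in (7) therefore improves by
$$
\Delta_n=2-|1+e(kx\lambda^{n+q})|.
$$
As all $v_l\le1$, we obtain $\phi_{n+m}\le(1-\lambda^{-m}v_j\Delta_n)\phi_n$. If $\lim\phi_n>0$, then $\Delta_n\to0$. So there are integers $p_n$ with $kx\lambda^n-p_n\to0$.

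From some index $n_0$ on, the $p_n$ satisfy the linear recurrence given by the minimal polynomial of $\lambda$, because the defect is an integer tending to $0$. The trace form is non-degenerate, so some $\zeta\in\mathbb Q(\lambda)$ has $\operatorname{tr}(\zeta\lambda^n)=p_n$ for $n_0\le n<n_0+d$. The recurrence extends this to all $n\ge n_0$. The Pisot property then gives $(kx-\zeta)\lambda^n\to0$, so $kx=\zeta$ and $k\in\mathbb Q(\lambda)$.

Finally, $\operatorname{tr}(kx)\in\mathbb Z$, since $1\in\lambda^{n_0}L$. Return vectors exist, and $x$ was an arbitrary one, so $k\in G^\circledast$. ∎

## 5. Remark: Pisot numbers that are not units

The proof of Theorem 1 works for any Pisot number $\lambda$, with the usual enlarged internal space (see [Si]). Let $H$ be the product of the finitely many completions of $\mathbb Q(\lambda)$ in which $|\lambda|<1$, with the maximum of their absolute values and with Haar measure. Let $\star$ be the diagonal embedding, $Q$ multiplication by $\lambda$, and $L=\mathbb Z[\lambda,\lambda^{-1}]$.

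Then $\star$ is injective, $\lambda L=L$, closed balls are compact, and $Q$ is a contraction. The product formula shows that $Q$ scales Haar measure by $1/\lambda$. The group $L$ is discrete in $\mathbb R\times H$, because it is integral at all remaining places and a number field is discrete in its adeles. For these two facts, see [W, Ch. IV].

Replace $e(\langle\cdot,y\rangle)$ by a character $\chi$ of $H$, and $Ry$ by $\chi\circ Q$. The characters in a compact set have bounded archimedean frequencies and are trivial on a common open subgroup of the non-archimedean factor. So $\varepsilon_n=O(\theta^n)$ uniformly for them. Section 3 uses no other properties of $H$, and Theorem 1 holds with the same proof.
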